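\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A short proof of Lu's bifurcation theorems\\ for Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Lu showed that the Maslov-type index controls bifurcation from a branch of solutions of $\dot u=J\nabla_zH(\lambda,t,u)$, $u(\tau)=Mu(0)$. He obtained a necessary condition, sufficient conditions, and alternatives of Rabinowitz and Fadell--Rabinowitz type. We prove these results in full, under slightly weaker hypotheses. After one Lyapunov--Schmidt reduction, both alternatives follow from one observation: the basin of attraction of the trivial solution on one side of the critical parameter meets its basin of repulsion on the other side in a small set. The sufficient conditions follow from a linking argument. The only topological tools are the Brouwer degree and the Borsuk--Ulam theorem.
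\end{abstract}

\section{Introduction and main results}

We study solutions of the boundary value problem
\begin{equation}\label{e:bvp}
\dot u(t)=J\nabla_zH(\lambda,t,u(t))\quad(0\le t\le\tau),\qquad u(\tau)=Mu(0)
\end{equation}
that lie close to a known branch $u_\lambda$. One wants to read off from the linearized equation where new solutions can branch off, when they must do so, and how many of them appear.

For periodic solutions, Fitzpatrick, Pejsachowicz and Recht \cite{FPR} proved that a change of the Conley--Zehnder index between two nondegenerate parameters forces bifurcation; see also \cite{PW}. Lu \cite{Lu} allowed any symplectic matrix $M$ and one degenerate endpoint. He also proved alternatives modelled on those of Rabinowitz \cite{Ra} and of Fadell and Rabinowitz \cite{FR1,FR2}. His main results, Theorems 1.4 and 1.7 of \cite{Lu}, are Theorems~\ref{th:A} and~\ref{th:B} below. Our purpose is to give a short proof of them.

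\medskip
\noindent\textsf{Notation and conventions.}
We put $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. The open ball of radius $r$ about the origin of a Euclidean space is $D_r$. We write $\mathcal S$ for the space of continuous paths $B(t)$, $0\le t\le\tau$, of symmetric $2n\times2n$ matrices, normed by the maximum of the operator norm. The inequality $B<B'$ means that $B'(t)-B(t)$ is positive definite for every $t$.

\subsection{Non-autonomous systems}

\begin{assumption}\label{ass}
Let $\tau>0$, let $M\in{\rm Sp}(2n,\R)$, and let $\Lambda$ be a topological space. The function $H:\Lambda\times[0,\tau]\times\R^{2n}\to\R$ is $C^2$ in its last variable, and $H$, $\nabla_zH$, $\nabla_z^2H$ are jointly continuous. For each $\lambda$ a solution $u_\lambda$ of \eqref{e:bvp} is given, and $u_\lambda(t)$ is continuous in $(\lambda,t)$.
\end{assumption}

A solution at the parameter $\lambda$ is \emph{nontrivial} if it differs from $u_\lambda$. The \emph{action} is
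\[
\Phi_\lambda(u)=\int_0^\tau\Big[\tfrac12(J\dot u,u)+H(\lambda,t,u)\Big]dt .
\]
For $B\in\mathcal S$ let $\gamma_B$ be the fundamental solution of $\dot u=JBu$. Put $\nu(B)=\dim\Ker(\gamma_B(\tau)-M)$, and let $i(B)=i_{\tau,M}(\gamma_B)$ be the Maslov-type index relative to $M$ used in \cite{Do,Lu}. For $M=I_{2n}$ this is Long's extension of the Conley--Zehnder index. We need only one property of it, the standard crossing formula (\cite[\S3 and Theorem 4.1]{Do}; see also \cite{Liu}):
\begin{equation}\label{e:cross}
i(B')-i(B)=\sum_{0\le s<1}\nu\big((1-s)B+sB'\big)\qquad\text{if }B<B'.
\end{equation}
Set $B_\lambda(t)=\nabla_z^2H(\lambda,t,u_\lambda(t))$, $i_\lambda=i(B_\lambda)$ and $\nu_\lambda=\nu(B_\lambda)$. We call two parameters $\lambda^-,\lambda^+$ \emph{separated} if at least one of $\nu_{\lambda^-},\nu_{\lambda^+}$ is zero and
\[
[i_{\lambda^-},i_{\lambda^-}+\nu_{\lambda^-}]\cap[i_{\lambda^+},i_{\lambda^+}+\nu_{\lambda^+}]=\emptyset .
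\]

\begin{theorem}\label{th:A}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[\rm(I)] {\rm(\textsf{Necessary condition})} If $\lambda_j\to\mu$ and nontrivial solutions $u^j$ at $\lambda_j$ converge to $u_\mu$ in $C^0$, then $\nu_\mu\ne0$.
\item[\rm(II)] {\rm(\textsf{Sufficient condition})} Suppose that $\lambda_j^\pm\to\mu$ and that $\lambda_j^-,\lambda_j^+$ are separated for each $j$. Then there are a sequence $\lambda_j\to\mu$ in $\{\mu\}\cup\{\lambda_k^\pm:k\ge1\}$ and nontrivial solutions $u^j$ at $\lambda_j$ with $u^j\to u_\mu$ in $C^1$.
\item[\rm(III)] {\rm(\textsf{Existence of bifurcations})} Let $\alpha:[0,1]\to\Lambda$ be a path joining separated parameters $\lambda^+,\lambda^-$. Then there are $t_j\to\bar t$ in $[0,1]$ and nontrivial solutions $u^j$ at $\alpha(t_j)$ such that $u^j-u_{\alpha(t_j)}\to0$ and $u^j\to u_{\alpha(\bar t)}$ in $C^1$. For either sign, $\alpha(\bar t)\ne\lambda^\pm$ if $\nu_{\lambda^\pm}=0$.
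\end{enumerate}
\end{theorem}

\begin{theorem}[\textsf{Alternatives of Rabinowitz and Fadell--Rabinowitz type}]\label{th:B}
Let Assumption~\ref{ass} hold, where $\Lambda$ is a real interval with an interior point $\mu$. Suppose that $\nu_\mu\ne0$ and that, for $\lambda\ne\mu$ near $\mu$, we have $\nu_\lambda=0$, with $i_\lambda=i_\mu$ on one side of $\mu$ and $i_\lambda=i_\mu+\nu_\mu$ on the other. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] A sequence of nontrivial solutions at $\mu$ converges to $u_\mu$ in $C^1$.
\item[\rm(ii)] At every $\lambda\ne\mu$ near $\mu$ there is a nontrivial solution $\bar u_\lambda$, and $\bar u_\lambda-u_\lambda\to0$ in $C^1$ as $\lambda\to\mu$.
\item[\rm(iii)] For every $C^1$-neighborhood $\mathcal W$ of $u_\mu$ there is a one-sided neighborhood $\Lambda^0$ of $\mu$ such that $\mathcal W$ contains two distinct nontrivial solutions at each $\lambda\in\Lambda^0\setminus\{\mu\}$. They can be chosen with different actions if $\nu_\mu>1$ and $\mathcal W$ contains only finitely many solutions at $\lambda$.
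\end{enumerate}
If moreover all $u_\lambda$ vanish and $H$ is even in $z$, then {\rm(i)} or the following holds.
\begin{enumerate}
\item[\rm(iv)] There are integers $n^\pm\ge0$ with $n^-+n^+\ge\nu_\mu$ such that, at each $\lambda<\mu$ (resp.\ $\lambda>\mu$) near $\mu$, there are $n^-$ (resp.\ $n^+$) distinct pairs $\{u,-u\}$ of nontrivial solutions, which tend to $u_\mu$ in $C^1$ as $\lambda\to\mu$.
\end{enumerate}
\end{theorem}

In \cite{Lu} it is also assumed that $H(\lambda,\tau,Mz)=H(\lambda,0,z)$ and, in (II), that $\Lambda$ is first countable. We use neither condition.

\subsection{Autonomous systems}

The proof of Theorem~\ref{th:B} also gives its analogue for equilibria, \cite[Theorem 1.14]{Lu}. Here solutions are extended to $\R$ by $u(t+\tau)=Mu(t)$, and a \emph{class} consists of the time translates of one solution.

\begin{theorem}\label{th:C}
In the setting of the first part of Theorem~\ref{th:B}, let $M$ be orthogonal of finite order $l$, let $H$ be $M$-invariant and independent of $t$, and let each $u_\lambda$ be constant. Suppose that $\Ker(M-I_{2n})\cap\Ker B_\mu=\{0\}$. Then {\rm(i)} holds with solutions from distinct classes, or both of the following hold.
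\begin{enumerate}
\item[\rm(a)] Assertion {\rm(iv)} is true with classes in place of pairs and $\nu_\mu/2$ in place of $\nu_\mu$.
\item[\rm(b)] If $\nu_\mu\ge3$ and {\rm(ii)} fails, then {\rm(iii)} is true, and at each $\lambda\in\Lambda^0\setminus\{\mu\}$ the set $\mathcal W$ meets infinitely many classes or two nontrivial classes with different actions.
\end{enumerate}
\end{theorem}

The further results of \cite{Lu}, on nonconstant orbits of autonomous systems and on other boundary conditions, are not treated here.

\subsection{Methods and earlier work}

Lu truncates and convexifies $H$ and passes to the Clarke--Ekeland dual functional, which need not be $C^2$. He then uses splitting theorems for such functionals, the stability of critical groups, and the abstract bifurcation theorems of \cite{Lu1,Lu2}.

We apply the reduction of Amann and Zehnder \cite{AZ} locally to the action itself. This step is classical, and Lu notes in \cite[\S1.5]{Lu} that a saddle point reduction could be used. It leaves three finite-dimensional statements, whose known proofs use three different methods:
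\begin{itemize}
\item The sufficient condition uses critical groups or the Conley index, together with a shifting theorem \cite{GM,MW}.
\item The Rabinowitz alternative uses minimax arguments, with cases according to the type of the degenerate critical point \cite{Ra,IS}. The clause on different actions is a further refinement \cite{Lu2}.
\item The Fadell--Rabinowitz alternative uses a cohomological index \cite{FR1,FR2} or the equivariant Conley index \cite{FZ,Ba}.
\end{itemize}
The main simplification lies here. We prove all three statements directly from an elementary estimate for gradient flows, Lemma~\ref{l:shell}.

Several ideas are borrowed. The estimate is the familiar one behind the neighborhoods of \cite{GM,Ra}. Detecting linking by a degree is standard \cite{Ra2}. The boundary of one basin was used by Li and Wang \cite[Theorem 4.2]{LW}, in their proof of the attractor bifurcation theorem of Ma and Wang. Adding two lower bounds, one for each direction of the flow, goes back to \cite{FR1}, and Lemma~\ref{l:odd} is an explicit form of the Lusternik--Schnirelmann bound for the genus. What we have not seen elsewhere is the intersection of two basins taken at \emph{different} parameters (Lemma~\ref{l:basins}), and the continuation of links in Proposition~\ref{p:link}.

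\subsection{Organization of the article}

Section~\ref{s:pre} contains the reduction and the flow estimate. Theorems~\ref{th:A} and~\ref{th:B} are proved, independently of each other, in Sections~\ref{s:A} and~\ref{s:B}. Section~\ref{s:C} gives the changes needed for Theorem~\ref{th:C}.

\section{Preliminaries}\label{s:pre}

Each assertion above involves only one or two convergent sequences of parameters, a path, or a compact interval. Pulling $H$ and $u_\lambda$ back to $\{0\}\cup\{\pm1/j:j\ge1\}$ or to that interval, \emph{we assume from now on that $\Lambda$ is a compact subset of $\R$}. Note also that if $\lambda_j\to\mu$ and solutions $u^j$ at $\lambda_j$ converge uniformly to $u_\mu$, then by \eqref{e:bvp} they converge in $C^1$. This applies in particular to $u^j=u_{\lambda_j}$.

Let $Z$ be a Euclidean space, and let $C_b^2(Z)$ be the Banach space of $C^2$ functions that are bounded together with their first two derivatives. A \emph{family} on $Z$ is a continuous map $\lambda\mapsto f_\lambda$ from $\Lambda$ to $C_b^2(Z)$ with $f_\lambda(0)=0$ and $\nabla f_\lambda(0)=0$. We write $m_\lambda$ for the number of negative eigenvalues of $f_\lambda''(0)$.

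\subsection{Reduction to finite dimensions}

Let $L^2=L^2([0,\tau];\R^{2n})$ and $W=\{u\in W^{1,2}([0,\tau];\R^{2n}):u(\tau)=Mu(0)\}$. For $B\in\mathcal S$ the operator $L_B=J\frac d{dt}+B$ with domain $W$ is self-adjoint in $L^2$ \cite[p.~102]{Ek}. Its resolvent is compact, because $W$ embeds compactly in $L^2$, and its kernel has dimension $\nu(B)$. Define $G_\lambda:W\to L^2$ by
\[
G_\lambda(v)=J(\dot u_\lambda+\dot v)+\nabla_zH(\lambda,\cdot,u_\lambda+v).
\]
Then $u_\lambda+v$ solves \eqref{e:bvp} if and only if $G_\lambda(v)=0$. Since $W$ embeds in $C^0$, the map $G_\lambda$ is $C^1$, both $G_\lambda(v)$ and $DG_\lambda(v)$ are continuous in $(\lambda,v)$, and $DG_\lambda(0)=L_{B_\lambda}$. Since $M$ is symplectic, integration by parts gives $d\Phi_\lambda(u_\lambda+v)\xi=(G_\lambda(v),\xi)_{L^2}$ for $\xi\in W$.

\begin{lemma}\label{l:red}
Suppose that all $B_\lambda$ lie in the ball $\mathcal B=\{B\in\mathcal S:\|B-B_*\|<K\}$. Let $Z\subset L^2$ be the finite-dimensional sum of the eigenspaces of $L_{B_*}$ with eigenvalues in $(-K,K)$. Then there are a family $f_\lambda$ on $Z$, a ball $D\subset Z$ about $0$, and a continuous map $\Lambda\times D\ni(\lambda,z)\mapsto u_{\lambda,z}\in W$, injective in $z$ and with $u_{\lambda,0}=u_\lambda$, such that:
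\begin{enumerate}
\item[\rm(a)] For $z\in D$ we have $f_\lambda(z)=\Phi_\lambda(u_\lambda)-\Phi_\lambda(u_{\lambda,z})$, and $u_{\lambda,z}$ solves \eqref{e:bvp} if $\nabla f_\lambda(z)=0$.
\item[\rm(b)] The nullity of $f_\lambda''(0)$ is $\nu_\lambda$, and $m_\lambda-i_\lambda$ is independent of $\lambda$.
\item[\rm(c)] If $u_\lambda=0$ and $H$ is even in $z$, then $f_\lambda$ is even and $u_{\lambda,-z}=-u_{\lambda,z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection of $L^2$ onto $Z^\perp$. On $Z^\perp$ the operator $L_{B_*}$ has an inverse of norm at most $1/K$. By the Neumann series, $QL_B:W\cap Z^\perp\to Z^\perp$ is an isomorphism for every $B\in\mathcal B$. The implicit function theorem, applied uniformly on the compact set $\Lambda$, gives for small $z\in Z$ a unique small solution $w_\lambda(z)\in W\cap Z^\perp$ of $QG_\lambda(z+w)=0$. Both $w_\lambda(z)$ and $Dw_\lambda(z)$ are continuous in $(\lambda,z)$.

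Put $u_{\lambda,z}=u_\lambda+z+w_\lambda(z)$, and define $f_\lambda$ near $0$ by the formula in (a). As $G_\lambda(z+w_\lambda(z))$ lies in $Z$ and $Dw_\lambda(z)$ takes values in $Z^\perp$,
\[
\nabla f_\lambda(z)=-G_\lambda(z+w_\lambda(z)).
\]
So $f_\lambda$ is $C^2$. Multiplying by a fixed radial cutoff function, equal to $1$ on a ball $D$, we obtain a family satisfying (a). The uniqueness of $w_\lambda$ gives (c).

For $B\in\mathcal B$ and $z\in Z$, let $T_Bz$ be the unique $v\in W$ with $v-z\in Z^\perp$ and $L_Bv\in Z$. Put $S_B=L_BT_B:Z\to Z$. Then $f_\lambda''(0)=-S_{B_\lambda}$, and $T_B$ maps $\Ker S_B$ isomorphically onto $\Ker L_B$. Also $(S_Bz,z')=(L_BT_Bz,T_Bz')$, so $S_B$ is symmetric.

Now let $B<B'$ in $\mathcal B$, and put $B^s=(1-s)B+sB'$ and $v_s=T_{B^s}z$ with $z\ne0$. Since $\partial_sv_s\in Z^\perp$ and $L_{B^s}v_s\in Z$,
\[
\frac d{ds}(S_{B^s}z,z)=\frac d{ds}(L_{B^s}v_s,v_s)=\big((B'-B)v_s,v_s\big)>0 .
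\]
Thus the ordered eigenvalues of $S_{B^s}$ increase strictly with $s$, and exactly $\nu(B^s)$ of them vanish at $s$. Therefore the number $m(B)$ of positive eigenvalues of $S_B$ obeys the same formula \eqref{e:cross} as $i(B)$, and $m-i$ takes equal values at $B$ and $B'$. Any two elements of $\mathcal B$ lie below $B_*+K'I_{2n}$ for some $K'\in(0,K)$. Hence $m-i$ is constant on $\mathcal B$, which proves (b).
\end{proof}

Thus nonzero critical points $z$ of $f_\lambda$ with $(\lambda,z)\to(\mu,0)$ give nontrivial solutions that tend to $u_\mu$ in $C^1$.

\subsection{An estimate for gradient flows}

Let $f_\lambda$ be a family, and let $\varphi_\lambda^t$, $t\in\R$, be the flow of $-\nabla f_\lambda$. A minimum point of $f_\lambda$ on a forward invariant set is critical. So every nonempty compact forward invariant set contains a critical point.

\begin{lemma}\label{l:shell}
Let $0$ be an isolated critical point of $f_\mu$, and let $\varepsilon>0$. There is $\eta\in(0,\varepsilon)$ such that, for all $\lambda$ near $\mu$, the conditions $|x|\le\eta$ and $|\varphi_\lambda^tx|\ge\varepsilon$ imply
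\[
f_\lambda(\varphi_\lambda^tx)<-\eta\quad\text{if }t>0,\qquad f_\lambda(\varphi_\lambda^tx)>\eta\quad\text{if }t<0 .
\]
If $0$ is an isolated critical point of every $f_\mu$, then one $\eta$ serves for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Decreasing $\varepsilon$, we may assume that $|\nabla f_\lambda|\ge\delta>0$ on the shell $\varepsilon/2\le|x|\le\varepsilon$ for all $\lambda$ near $\mu$. Along an orbit, $|\frac d{dt}f_\lambda(x)|=|\nabla f_\lambda(x)|\,|\dot x|$. So crossing the shell changes $f_\lambda$ by at least $\delta\varepsilon/2$. Also $|f_\lambda(x)|\le C|x|$ for a constant $C$. Hence any $\eta<\varepsilon/2$ with $(C+1)\eta<\delta\varepsilon/2$ will do. The last assertion follows from the compactness of $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{th:A}}\label{s:A}

\begin{proposition}\label{p:link}
Let $f_\lambda$ be a family on $Z=\R^d$, $d\ge1$, and let $\nu_\lambda$ be the nullity of $f_\lambda''(0)$. Suppose that, for some $R>0$, no $f_\lambda$ has a critical point with $0<|x|\le R$. Then for each $k\in\{0,\dots,d\}$ there is an open and closed set $\Lambda_k\subset\Lambda$ with
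\[
\{\lambda:m_\lambda=k,\ \nu_\lambda=0\}\subset\Lambda_k\subset\{\lambda:m_\lambda\le k\le m_\lambda+\nu_\lambda\}.
\]
\end{proposition}

\begin{proof}
The functions $F_\lambda(x,y)=f_\lambda(x)-f_\lambda(y)$ form a family on $Z\times Z$, with flow $\psi_\lambda^t(x,y)=(\varphi_\lambda^tx,\varphi_\lambda^{-t}y)$. Their only critical point in $\overline D_R$ is $0$. Let $\eta(\varepsilon)$ be the number that Lemma~\ref{l:shell} gives for this family and all $\lambda$, and put $r=\eta(R)$.

A \emph{link} for $\lambda$ consists of a bounded open set $\Omega\subset\R^k\times\R^{d-k}$ and a map $\sigma(s,s')=(a(s),b(s'))$, with $a:\R^k\to Z$ and $b:\R^{d-k}\to Z$ continuous, such that
\[
|\sigma|\le r\ \text{ on }\overline\Omega,\qquad F_\lambda\circ\sigma<0\ \text{ on }\partial\Omega,\qquad \deg\big(a(s)-b(s'),\Omega,0\big)\ne0 .
\]
The Brouwer degree is defined because $a(s)\ne b(s')$ wherever $F_\lambda\circ\sigma<0$. Let $\Lambda_k$ be the set of parameters that have a link. If $m_\lambda=k$ and $\nu_\lambda=0$, then linear isometries $a$ and $b$ onto the negative and positive spaces of $f_\lambda''(0)$, together with a small ball $\Omega$, form a link. This is the first inclusion.

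\smallskip
\noindent{\bf Step 1} (\emph{If $\lambda\in\Lambda_k$ and $0<\varepsilon\le r$, then $\lambda$ has a link with $|\sigma|\le\varepsilon$ on $\overline\Omega$ and $F_\lambda\circ\sigma=-\eta(\varepsilon)$ on $\partial\Omega$}).
Drop the subscript $\lambda$, write $\eta=\eta(\varepsilon)$, and take any link $(\Omega,\sigma)$. The set
\[
V=\{p\in D_\eta:F(p)>\max\nolimits_{\partial\Omega}F\circ\sigma\}
\]
is an open neighborhood of $0$. The function $F$ is bounded, and $|\nabla F|$ is bounded away from zero on $\overline D_R\setminus V$. So there is $T>0$ such that every orbit segment of duration $T$ in $\overline D_R$ meets $V$. Put
\[
\sigma'=\psi^T\circ\sigma,\qquad\Omega'=\{\omega\in\Omega:F(\sigma'(\omega))>-\eta\}.
\]
The map $\sigma'$ again has the required product form.

Let $\omega\in\overline{\Omega'}$. On the segment $\psi^t\sigma(\omega)$, $0\le t\le T$, we have $F\ge-\eta>-r$. By Lemma~\ref{l:shell} this segment stays in $D_R$, so it meets $V$. As $F$ decreases along it, the definition of $V$ shows that $\omega\notin\partial\Omega$. Lemma~\ref{l:shell}, applied from a point of the segment in $V$, shows that $|\sigma'(\omega)|<\varepsilon$.

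Thus $\overline{\Omega'}\subset\Omega$, and so $F\circ\sigma'=-\eta$ on $\partial\Omega'$. The degree is unchanged, by homotopy and excision: $F\circ\psi^t\circ\sigma<0$ on $\partial\Omega$ for all $t\ge0$, and $F\circ\sigma'<0$ on $\Omega\setminus\Omega'$. Hence $(\Omega',\sigma')$ is the required link.

\smallskip
\noindent{\bf Step 2} (\emph{$\Lambda_k$ is open and closed}).
Suppose that $\sup|f_\lambda-f_{\lambda'}|<\eta(r)/2$. If one of $\lambda,\lambda'$ lies in $\Lambda_k$, then its link from Step 1, with $\varepsilon=r$, is also a link for the other.

\smallskip
\noindent{\bf Step 3} (\emph{The second inclusion}).
Let $\lambda\in\Lambda_k$, and suppose that the negative space $E$ of $f''(0)$ has dimension $m_\lambda>k$. Choose $c,\rho>0$ such that $(f''(x)e,e)\le-2c$ for all $|x|\le2\rho$ and all unit vectors $e\in E$. By Step 1 there is a link with $|\sigma|\le\rho$ and $F\circ\sigma<c\rho^2$ on $\overline\Omega$.

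Given $\delta>0$, choose a polynomial map $v:\R^k\to E$ that differs from the $E$-component of $\nabla f(a(s))$ by less than $\delta$ for $(s,s')\in\overline\Omega$. The image of $v$ has measure zero in $E$. After adding a small constant we may therefore assume that $v$ has no zero. The unit vector $e(s)=-v(s)/|v(s)|$ then satisfies $(\nabla f(a),e)\le\delta$ on $\overline\Omega$. Taylor's formula gives
\[
F(a+\theta e,b)\le F(a,b)+\delta\theta-c\theta^2\qquad\text{on }\overline\Omega,\quad 0\le\theta\le\rho .
\]
For small $\delta$ the right side is negative on $\partial\Omega$ for all these $\theta$, and negative on all of $\overline\Omega$ for $\theta=\rho$. So $a+\theta e-b$ is an admissible homotopy from $a-b$ to a map without zeros. This contradicts $\deg\ne0$, and hence $m_\lambda\le k$.

If $m_\lambda+\nu_\lambda<k$, then the positive space of $f''(0)$ has dimension greater than $d-k$. The same argument, applied to $b$ and $-f$, again gives a contradiction.
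\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:A}]
(I) If $\nu_\mu=0$, then $DG_\mu(0):W\to L^2$ is an isomorphism. By the implicit function theorem, all zeros of $G_\lambda(v)$ near $(\mu,0)$ have $v=0$. But the $u^j-u_{\lambda_j}$ are nonzero zeros of $G_{\lambda_j}$ that tend to $0$ in $C^1$, hence in $W$.

For (II) and (III), apply Lemma~\ref{l:red} with $B_*=0$ and $K$ large. By part (b) of that lemma, separated parameters have disjoint intervals $[m_\lambda,m_\lambda+\nu_\lambda]$. In particular $\dim Z\ge1$.

(II) Suppose that the conclusion fails. After finitely many parameters are deleted, the hypothesis of Proposition~\ref{p:link} holds. Passing to a subsequence and exchanging the signs if necessary, we may assume that $\nu_{\lambda_j^+}=0$ and $m_{\lambda_j^+}=k$ for a fixed $k$. Then $\lambda_j^+\in\Lambda_k$. As $\Lambda_k$ is closed, it contains $\mu$. As it is open, it contains $\lambda_j^-$ for large $j$. So $k$ lies in the intervals of both $\lambda_j^+$ and $\lambda_j^-$, a contradiction.

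(III) Here $\Lambda=[0,1]$. If no sequence of the required kind exists, then by compactness the hypothesis of Proposition~\ref{p:link} holds. Let $k$ be the value of $m_\lambda$ at an endpoint with $\nu_\lambda=0$. Then $\Lambda_k=[0,1]$ by connectedness. So $k$ lies in the intervals of both endpoints, a contradiction. The last sentence of (III) follows from (I).
\end{proof}

\section{Proof of Theorem~\ref{th:B}}\label{s:B}

Take $B_*=B_\mu$, and take $K$ so small that $Z=\Ker L_{B_\mu}$. Shrink $\Lambda$ to a compact interval about $\mu$ on which Lemma~\ref{l:red} applies. Then $d:=\dim Z=\nu_\mu$, so $f_\mu''(0)=0$ and $m_\lambda=i_\lambda-i_\mu$. Reversing the parameter if necessary, we may assume that $f_\lambda''(0)$ is positive definite for $\lambda<\mu$ and negative definite for $\lambda>\mu$. If $0$ is not an isolated critical point of $f_\mu$, then (i) holds. \emph{We assume from now on that it is isolated.}

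Put $g_\lambda=f_\lambda$ for $\lambda<\mu$ and $g_\lambda=-f_\lambda$ for $\lambda>\mu$. Then $0$ is a nondegenerate local minimum of $g_\lambda$. Let $A_\lambda$ be its basin of attraction under the flow of $-\nabla g_\lambda$; invariance refers to this flow below. The set $A_\lambda$ is open, connected and invariant, and $g_\lambda\ge0$ on its closure. Its boundary is invariant and does not contain $0$.

\begin{lemma}\label{l:basins}
Let $\varepsilon>0$. For all $\lambda^-<\mu<\lambda^+$ close enough to $\mu$, the open neighborhood $U=A_{\lambda^-}\cap A_{\lambda^+}$ of $0$ satisfies
\[
\overline U\subset D_\varepsilon,\qquad\partial U\subset X_{\lambda^-}\cup X_{\lambda^+},
\]
where each $X_{\lambda^\pm}$ is a compact forward invariant subset of $\partial A_{\lambda^\pm}\cap D_\varepsilon$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{l:shell} for the radius $\varepsilon/2$. Every orbit in $A_\lambda$ enters $D_\eta$. So, for $\lambda$ near $\mu$, we have $g_\lambda>\eta$ on $A_\lambda\setminus D_{\varepsilon/2}$. Hence
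\[
C_\lambda=\overline{A_\lambda}\cap\{g_\lambda\le\eta/2\}
\]
is a compact forward invariant subset of $D_\varepsilon$. For $\lambda^\pm$ near $\mu$,
\[
g_{\lambda^-}+g_{\lambda^+}=f_{\lambda^-}-f_{\lambda^+}\le\eta/2\qquad\text{on }Z.
\]
Both terms on the left are nonnegative on $\overline U$, so $\overline U\subset C_{\lambda^-}\cap C_{\lambda^+}$. Since $\partial U\subset\partial A_{\lambda^-}\cup\partial A_{\lambda^+}$, we may take $X_\lambda=C_\lambda\cap\partial A_\lambda$.
\end{proof}

\begin{proof}[\bf Proof of the alternative (i)--(iii)]
Suppose that, for every $\varepsilon>0$, all $f_\lambda$ with $\lambda\ne\mu$ near $\mu$ have a critical point in $D_\varepsilon\setminus\{0\}$. Choosing for each $\lambda$ a nonzero critical point of least norm, we obtain (ii).

Otherwise there are $\varepsilon>0$ and parameters $\lambda^-$ arbitrarily close to $\mu$ on one side, say the left, for which $f_{\lambda^-}$ has no critical point in $D_\varepsilon\setminus\{0\}$. Given $\mathcal W$, decrease $\varepsilon$ so that, for $\lambda$ near $\mu$, the critical points of $f_\lambda$ in $D_\varepsilon$ give solutions in $\mathcal W$. Apply Lemma~\ref{l:basins} to such a $\lambda^-$ and to an arbitrary $\lambda^+>\mu$ near $\mu$.

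The set $X_{\lambda^-}$ contains no critical point, so it is empty. Thus $\partial U\subset\partial A_{\lambda^+}$. The connected set $A_{\lambda^+}$ contains $U$ and misses $\partial U$, so it equals $U$. Therefore $\partial U$ is a compact subset of $D_\varepsilon\setminus\{0\}$ that is invariant in both time directions and meets every ray from $0$. The maximum points and the minimum points of $f_{\lambda^+}$ on $\partial U$ are then critical.

If the maximum and the minimum differ, we have two nontrivial solutions in $\mathcal W$ with different actions. If they agree, every point of $\partial U$ is critical. This gives at least two nontrivial solutions in $\mathcal W$, and infinitely many if $d>1$. In both cases (iii) holds.
\end{proof}

For (iv) we use the Borsuk--Ulam theorem \cite[\S4]{De}: \emph{if $U$ is a bounded symmetric open neighborhood of $0$ in $\R^d$ and $p<d$, then every odd continuous map $\partial U\to\R^p$ has a zero.}

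\begin{lemma}\label{l:odd}
Let $g\in C_b^2(Z)$ be even, with only finitely many critical points $\pm x_1,\dots,\pm x_p$ in $D_\varepsilon\setminus\{0\}$. Let $X\subset D_\varepsilon\setminus\{0\}$ be compact and forward invariant under the flow $\varphi^t$ of $-\nabla g$. Then there is an odd continuous map $\Theta:Z\to\R^p$ without zeros on $X$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:shell} to the single function $g(x_j+\cdot)-g(x_j)$, with radius $|x_j|$. With the resulting $\eta_j<|x_j|$, put
\[
V_j=\{x:|x-x_j|<\eta_j,\ |g(x)-g(x_j)|<\eta_j\}.
\]
On $-V_j$ we have $|x-x_j|>|x_j|$ and $|g(x)-g(x_j)|<\eta_j$. So, by that lemma, no orbit meets both $V_j$ and $-V_j$. Define
\[
\chi_j(x)=\dist(x,Z\setminus V_j),\qquad
\Theta_j(x)=\int_0^\infty e^{-t}\big[\chi_j(\varphi^tx)-\chi_j(-\varphi^tx)\big]\,dt .
\]
The function $\Theta_j$ is odd and continuous. Its integrand does not change sign, so $\Theta_j(x)\ne0$ whenever the forward orbit of $x$ meets $V_j\cup(-V_j)$. For $x\in X$ this happens for some $j$, because the closure of that orbit lies in $X$ and contains a critical point.
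\end{proof}

\begin{proof}[\bf Proof of (iv)]
Now every $f_\lambda$ is even. Let $n^-$ be the largest integer in $\{0,\dots,d\}$ with this property: for every $\varepsilon>0$, all $f_\lambda$ with $\lambda<\mu$ near $\mu$ have at least $n^-$ pairs of critical points in $D_\varepsilon\setminus\{0\}$. Define $n^+$ likewise for $\lambda>\mu$. Letting $\varepsilon$ tend to $0$ slowly as $\lambda\to\mu$, we can choose these pairs so that they tend to $0$. It remains to show that $n^-+n^+\ge d$.

Suppose not. Then both $n^\pm$ are less than $d$. By their maximality, there are $\varepsilon>0$ and parameters $\lambda^-<\mu<\lambda^+$, arbitrarily close to $\mu$, such that $f_{\lambda^\pm}$ has at most $n^\pm$ pairs of critical points in $D_\varepsilon\setminus\{0\}$. Take $U$ and $X_{\lambda^\pm}$ from Lemma~\ref{l:basins}. The set $U$ is symmetric, because both flows are odd. Lemma~\ref{l:odd} gives odd continuous maps $\Theta^\pm:Z\to\R^{n^\pm}$ without zeros on $X_{\lambda^\pm}$. Then
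\[
(\Theta^-,\Theta^+):\partial U\to\R^{n^-+n^+}
\]
is odd and has no zero. This contradicts the Borsuk--Ulam theorem and completes the proof of Theorem~\ref{th:B}.
\end{proof}

\section{Proof of Theorem~\ref{th:C}}\label{s:C}

Time translation is an action of the circle $\R/l\tau\mathbb Z$ on $L^2$ and $W$ by isometries. It preserves $\Phi_\lambda$ and commutes with $G_\lambda$. By uniqueness, the maps $w_\lambda$ are equivariant, so the functions $f_\lambda$ and the sets $U$ of Section~\ref{s:B} are circle-invariant. A fixed vector in $Z$ is a constant in $\Ker(M-I_{2n})\cap\Ker B_\mu$, hence zero. Thus $Z\cong\C^{d/2}$, and the circle acts on each coordinate with a nonzero weight. Nonzero critical points form circles, and distinct circles give distinct classes.

If $0$ is not an isolated critical point of $f_\mu$, then critical points of distinct norms give (i). Assume that it is isolated. When $d\ge3$, finitely many circles cannot meet every ray from $0$. So the proof of the alternative (i)--(iii) gives (b).

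For (a), we replace the functions $\Theta_j$ of Lemma~\ref{l:odd} by one complex function for each of the finitely many critical circles $O$. Choose a coordinate $\ell:Z\to\C$ and a bounded neighborhood $N$ of $O$ on which $\ell\ne0$. The proof of Lemma~\ref{l:shell}, with $\dist(x,O)$ in place of $|x|$, gives $\eta>0$ such that every orbit segment with both ends in
\[
V=\{x:\dist(x,O)<\eta,\ |g(x)-g(O)|<\eta\}
\]
stays in $N$. With $\chi=\dist(\cdot,Z\setminus V)$, put
\[
h(x)=\int_0^\infty e^{-t}\chi(\varphi^tx)\,dt,\qquad
T(x)=\frac1{h(x)}\int_0^\infty te^{-t}\chi(\varphi^tx)\,dt\quad\text{if }h(x)>0 .
\]
The time $T(x)$ is an average of times at which the orbit is in $V$, so $\varphi^{T(x)}x\in N$. Define $\Theta_O(x)=h(x)\,\ell(\varphi^{T(x)}x)$ where $h>0$, and $\Theta_O=0$ elsewhere. This function is continuous and equivariant, and it is nonzero at every point whose forward orbit meets $V$.

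The Borsuk--Ulam theorem for the circle (see \cite{FR2,Ba}) states that an equivariant continuous map $\partial U\to\C^p$ has a zero if $2p<d$ and all weights on $Z$ and $\C^p$ are nonzero. With these two substitutions, the proof of (iv) gives $2(n^-+n^+)\ge d$. \hfill$\Box$

\end{document}
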